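\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Bott}{\operatorname{Bott}}
\newcommand{\A}{\mathfrak A}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\tCH}{\widetilde{CH}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Asymptotic extensions and $E$-theory: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a separable suspension and $B$ a stable $\sigma$-unital
$C^*$-algebra. Manuilov proved that the homotopy classes of asymptotic
homomorphisms from $A$ to $M(B)/B$ form the $E$-theory group $[[SA,B]]$, and
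that this group is a direct summand of the group of homotopy classes of genuine
extensions. We give a short proof of both statements. Its main step is a
straight-line homotopy between two positive contractions.
\end{abstract}

\section{Introduction}

For a $C^*$-algebra $C$ put $\A C=C_b([1,\infty),C)/C_0([1,\infty),C)$, and
regard $C$ as the subalgebra of constants. As in \cite{GHT}, we identify an
asymptotic homomorphism $(\varphi_t)_{t\ge1}$ from $A$ to $C$ with the
$*$-homomorphism $\varphi:A\to\A C$ it defines. A homotopy is a
$*$-homomorphism $A\to\A(IC)$, where $IC=C([0,1],C)$, and $[[A,C]]$ is the set
of homotopy classes. We write $S=C_0(0,1)$ and $SA=S\otimes A$.

In this note $A$ is separable, and $B$ is $\sigma$-unital and stable. We identify
$\K\otimes B$ with $B$, where $\K$ is the algebra of compact operators. Let
$Q(B)=M(B)/B$. The letter $q$ denotes the quotient map onto a corona algebra,
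and also the induced map of asymptotic algebras. The sequence
\[
0\longrightarrow\A B\longrightarrow\A M(B)\stackrel{q}{\longrightarrow}
\A Q(B)\longrightarrow0
\]
is exact \cite[Chapter 2]{GHT}.

An \emph{extension} is a $*$-homomorphism $A\to Q(B)$, and an \emph{asymptotic
extension} is a $*$-homomorphism $A\to\A Q(B)$. Homotopies between them take
values in $Q(IB)$ and in $\A Q(IB)$, respectively. In particular, a pointwise
norm-continuous path is a homotopy. The sets of homotopy classes,
$\Ext(A,B)$ and $\Ext^{as}(A,B)$, are semigroups under direct sum, and groups
if $A$ is a suspension. There are two natural maps
\[
i:\Ext(A,B)\to\Ext^{as}(A,B),\qquad CH:\Ext(A,B)\to[[SA,B]].
\]
The first regards an extension as constant in $t$. The second is the
Connes--Higson map \cite{CH}. It sends $\varphi$ to
$f\otimes a\mapsto f(u_t)\varphi'(a)$, where $\varphi'(a)\in M(B)$ lifts
$\varphi(a)$ and $(u_t)$ is a quasicentral approximate unit of $B$.

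Manuilov \cite{M} extended $CH$ to a map $\tCH:\Ext^{as}(A,B)\to[[SA,B]]$ and
showed that it has an inverse up to Bott maps. He deduced that
\emph{if $A$ is a suspension, then $\tCH$ is an isomorphism and $i$ is a split
surjection}. Our purpose is to reprove these results in the same generality
(Theorem~\ref{main}, Corollaries~\ref{iso} and~\ref{split}).

The proof in \cite{M} discretizes $t$, constructs a diagonal approximate unit
whose entries vary slowly in two indices, and passes through three homotopies
of infinite direct sums. For the surjectivity of $i$ it also invokes a theorem
of Manuilov and Thomsen \cite{MT1}. These authors later proved that $CH$ itself
is bijective for suspensions \cite{MT2}, and described $E$-theory by
homomorphisms into $Q(B)\otimes\K$ \cite{MT3}. Both papers rest on folding an
asymptotic extension into a genuine one by means of tridiagonal projections.
Makeev \cite{Mak} relates extensions to $E$-theory through Roe functors.

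Our argument is based on the following observation. Tensor a given asymptotic
extension with the Toeplitz extension. The Connes--Higson formula can then be
applied with an approximate unit $v$ of $B$, or with $1-u$, where $u$ is an
approximate unit of $\K$. These two choices give the two maps that have to be
compared, and the formula makes sense on the whole segment from $v$ to $1-u$.
So no special approximate unit is needed. This is a concrete form of the
familiar rule that the boundary maps of two extensions anticommute, but we know
of no earlier use of the segment.

The maps to be compared, and the plan of finishing with Bott periodicity, come
from \cite{M}. From the literature we use only quasicentral approximate units,
the formal properties of asymptotic homomorphisms, and Bott periodicity as stated
in Section~\ref{susp}. No result of \cite{M,MT1,MT2,MT3} is assumed.

\section{Extending the Connes--Higson map}

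We begin with a standard consequence of the existence of quasicentral
approximate units. It is the version for paths of Kirchberg's $\sigma$-ideal
property \cite{Ki}.

\begin{lem}\label{unit}
For every separable $C^*$-subalgebra $X\subset\A M(B)$ there is a positive
contraction $u\in\A B$ that commutes with $X$ and satisfies $uy=y$ for all
$y\in X\cap\A B$.
\end{lem}

\begin{proof}
Represent dense sequences in $X$ and in $X\cap\A B$ by functions $x_k$ with
values in $M(B)$ and $y_k$ with values in $B$. These functions map bounded
intervals to relatively compact sets. So a quasicentral approximate unit
\cite{Ar} provides positive contractions $e_n\in B$ with
\[
\|[e_n,x_k(t)]\|<\tfrac1n,\qquad\|(1-e_n)y_k(t)\|<\tfrac1n
\qquad(k\le n,\ t\le n+1).
\]
Put $u_t=(n+1-t)e_n+(t-n)e_{n+1}$ for $t\in[n,n+1]$.
\end{proof}

Next we isolate the algebraic part of the Connes--Higson formula. Let
$p:E\to A$ be a surjective $*$-homomorphism with kernel $J$, and let $\rho$ be a
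$*$-homomorphism from $E$ to a unital $C^*$-algebra $C$. Suppose that $h\in C$
satisfies
\begin{equation}\label{cond}
0\le h\le1,\qquad[h,\rho(E)]=0,\qquad h(1-h)\rho(J)=0.
\end{equation}
Every $f\in S$ is a uniform limit of polynomials divisible by $x(1-x)$, so
$f(h)\rho(J)=0$. Since $S$ is nuclear, we obtain a $*$-homomorphism
\[
\langle h,\rho\rangle:SA\to C,\qquad f\otimes p(e)\mapsto f(h)\rho(e).
\]
It depends continuously on $h$ in the topology of pointwise norm convergence.

A \emph{lifting} of an asymptotic extension $\varphi:A\to\A Q(B)$ consists of a
surjection $p:E\to A$, with $E$ separable, and a $*$-homomorphism
$\rho:E\to\A M(B)$ such that $q\circ\rho=\varphi\circ p$. To get one, take any
separable $C^*$-subalgebra of $\{(a,x):\varphi(a)=q(x)\}$ that projects onto
$A$. Note that $\rho(J)\subset\A B$, where $J=\ker p$.

A \emph{cut-off} for the lifting is a positive contraction $u\in\A B$ such that
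\[
[u,\rho(E)]=0,\qquad(1-u)\rho(J)=0.
\]
Cut-offs exist by Lemma~\ref{unit}, they form a convex set, and they satisfy
(\ref{cond}). We put
\[
\tCH(\varphi)=\langle u,\rho\rangle:SA\to\A B.
\]
This is the formula of \cite{M}, written with a continuous parameter.

\begin{lem}\label{welldef}
This construction gives an additive map $\tCH:\Ext^{as}(A,B)\to[[SA,B]]$, and
$\tCH\circ i=CH$.
\end{lem}

\begin{proof}
Let $(E,p,\rho)$ and $(E',p',\rho')$ be liftings of $\varphi$ with cut-offs $u$
and $u'$. Lemma~\ref{unit}, applied to the algebra $X$ generated by $\rho(E)$
and $\rho'(E')$, gives a common cut-off $w$. If $p(e)=p'(e')$, then
$\rho(e)-\rho'(e')$ lies in $X\cap\A B$, so it is annihilated by $f(w)$ for all
$f\in S$. By convexity,
\[
\langle u,\rho\rangle\simeq\langle w,\rho\rangle
=\langle w,\rho'\rangle\simeq\langle u',\rho'\rangle .
\]
Thus the choices do not matter. A lifting and a cut-off for a homotopy restrict
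to liftings and cut-offs at its ends, which gives homotopy invariance. For a
direct sum, use the direct sums of the liftings (over $E\times_AE'$) and of the
cut-offs. Finally, a genuine extension has a lifting with values in $M(B)$,
and a quasicentral approximate unit is a cut-off for it.
\end{proof}

\section{An inverse up to the Bott maps}

Let $V$ be the unilateral shift on $l_2(\{0,1,2,\dots\})$, and let
$\T=C^*(V-1)\subset M(\K)$. This algebra is nuclear and fits into the reduced
Toeplitz extension
\[
0\longrightarrow\K\longrightarrow\T\stackrel{\sigma}{\longrightarrow}S
\longrightarrow0,\qquad\sigma(V-1)=e^{2\pi ix}-1.
\]
We write $\dot z=\sigma(z)$. From now on $u\in\A\K$ is the class of
$u_t=\diag(e^{-n/t})_{n\ge0}$. Since $\|[u_t,V]\|\le1/t$ and $u_t\to1$ strictly,
$u$ is a cut-off for the inclusion of $\T$ in $M(\K)$. The Connes--Higson map
of this extension is the Bott asymptotic homomorphism
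\[
\beta:S^2\to\A\K,\qquad\beta(f\otimes\dot z)=f(u)z.
\]

For $x\in\A M(\K)$ and $y\in\A M(B)$, let $x\otimes y\in\A M(\K\otimes B)$ be
the class of $t\mapsto x_t\otimes y_t$. It lies in $\A(\K\otimes B)$ if
$x\in\A\K$ and $y\in\A B$. Tensoring with $\beta$, and using the inclusion
$\iota:\K\otimes Q(B)\to Q(\K\otimes B)$, we get maps
\begin{align*}
\Bott_1&:\Ext^{as}(A,B)\to\Ext^{as}(S^2A,B),
  &\varphi&\mapsto\iota\circ(\beta\otimes\varphi),\\
\Bott_2&:[[A,B]]\to[[S^2A,B]],&\psi&\mapsto\beta\otimes\psi.
\end{align*}
Tensoring with the Toeplitz extension gives the map called $M$ in \cite{M}:
\[
\mu:[[A,B]]\to\Ext^{as}(SA,B),\qquad
\mu(\psi)(\dot z\otimes a)=q(z\otimes\psi(a)).
\]

\begin{thm}\label{main}
For every separable $A$,
\[
\mu\circ\tCH=\Bott_1\qquad\text{and}\qquad\tCH\circ\mu=\Bott_2.
\]
\end{thm}

\begin{proof}
Let $\varphi:A\to\A Q(B)$ have a lifting $(E,p,\rho)$ with cut-off $v$, and
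let $J=\ker p$. The kernel of the surjection $\sigma\otimes p:\T\otimes E\to SA$
is $\K\otimes E+\T\otimes J$. Define
\[
\pi:\T\otimes E\to\A Q(\K\otimes B),\qquad\pi(z\otimes e)=q(z\otimes\rho(e)),
\]
and consider the positive contractions
\[
h_0=q(1\otimes v),\qquad h_1=q((1-u)\otimes1).
\]
Both commute with the range of $\pi$.
\begin{itemize}
\item Both act as $0$ on $\pi(\K\otimes E)$. Indeed, for $k\in\K$ and $e\in E$
we have $k\otimes v\rho(e)\in\A(\K\otimes B)$ and $(1-u)k=0$.
\item Both act as $1$ on $\pi(\T\otimes J)$. Indeed, for $z\in\T$ and $j\in J$
we have $v\rho(j)=\rho(j)$ and $uz\otimes\rho(j)\in\A(\K\otimes B)$.
\end{itemize}
These properties pass to $h_s=(1-s)h_0+sh_1$ for $s\in[0,1]$. Hence $h_s$
satisfies (\ref{cond}) with respect to $\sigma\otimes p$ and $\pi$, and
$\langle h_s,\pi\rangle$ is a homotopy of asymptotic extensions of $S^2A$. Its
ends send $f\otimes\dot z\otimes a$, where $a=p(e)$, to
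\begin{align*}
q\bigl(z\otimes f(v)\rho(e)\bigr)
  &=\mu(\tCH(\varphi))(\dot z\otimes f\otimes a)&&(s=0),\\
q\bigl(f(1-u)z\otimes\rho(e)\bigr)
  &=\Bott_1(\varphi)(\check f\otimes\dot z\otimes a)&&(s=1),
\end{align*}
where $\check f(x)=f(1-x)$. The automorphism $g\otimes f\mapsto\check f\otimes g$
of $S^2\cong C_0(\mathbb R^2)$ is a quarter turn of the plane, so it is homotopic
to the identity. This proves the first equality.

For the second, let $\psi:A\to\A B$. Then $z\otimes a\mapsto z\otimes\psi(a)$ is
a lifting of $\mu(\psi)$, defined on $\T\otimes A$. Lemma~\ref{unit} gives a
positive contraction $w\in\A B$ acting as a unit on $\psi(A)$, and $u\otimes w$
is a cut-off for this lifting. With these choices $\tCH(\mu(\psi))$ sends
$f\otimes\dot z\otimes a$ to
\[
f(u\otimes w)(z\otimes\psi(a))=f(u)z\otimes\psi(a)
=\beta(f\otimes\dot z)\otimes\psi(a).\qedhere
\]
\end{proof}

It remains to represent $\mu(\psi)$ by a genuine extension. We use the
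extension introduced in \cite{MM} and studied in \cite{MT1}, after a change of
parameter that takes the place of the discretization used there.

Call $x\in C_b([1,\infty),B)$ \emph{slow} if
\[
\lim_{t\to\infty}\ \sup_{0\le c\le1}\|x(t+c)-x(t)\|=0.
\]
Slow functions are uniformly continuous, and they form a $C^*$-algebra
containing $C_0([1,\infty),B)$. An asymptotic homomorphism or a homotopy is
called slow if its values are represented by slow functions.

\begin{lem}\label{slow}
Every class in $[[A,B]]$ has a slow representative, and any two slow
representatives are joined by a chain of slow homotopies.
\end{lem}

\begin{proof}
Given $\psi$, let functions $x_k$ represent a dense sequence in $\psi(A)$. Choose
$1\ge\delta_1\ge\delta_2\ge\dots>0$ so that $\|x_k(t)-x_k(t')\|<1/n$ whenever
$k\le n$, $t,t'\le n+2$ and $|t-t'|\le\delta_n$. Let $r$ be the piecewise linear
homeomorphism of $[1,\infty)$ with slope $\delta_n$ on $r^{-1}[n,n+1]$. All
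$x_k\circ r$ are slow, so $(\psi_{r(t)})$ is slow. It is joined to $\psi$ by the
homotopy $(\psi_{(1-s)t+sr(t)})$. As $r$ has slope at most $1$, this homotopy is
slow if $\psi$ is.

If $\Psi$ is a homotopy between slow $\psi$ and $\psi'$, choose $r$ for $\Psi$.
Then $\psi$, $(\psi_{r(t)})$, $(\psi'_{r(t)})$, $\psi'$ is the required chain.
\end{proof}

\begin{prop}\label{genuine}
There is an additive map $\hat\mu:[[A,B]]\to\Ext(SA,B)$ such that
$i\circ\hat\mu=\mu$.
\end{prop}

\begin{proof}
Let $s$ be the coordinate on $[0,1]$. For a slow function $x$ put
\[
\Delta_t(x)=\diag\bigl(x(t),\,x(t+s),\,x(t+2s),\dots\bigr)\in M(\K\otimes IB).
\]
This is norm-continuous in $t$, because $x$ is uniformly continuous, and it
tends to $0$ if $x$ does. Moreover $\|[V,\Delta_t(x)]\|\to0$ by slowness, and
$k\Delta_t(x)\in\K\otimes IB$ for $k\in\K$. So for slow $\psi$ the map
$\Delta\circ\psi:A\to\A M(\K\otimes IB)$ is a $*$-homomorphism commuting with
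$\T$, and the formula
\[
\dot z\otimes a\mapsto q\bigl(z\,\Delta(\psi(a))\bigr)
\]
defines a homotopy $SA\to\A Q(\K\otimes IB)$. At $s=0$ it is $\mu(\psi)$. At
$s=1$ it does not depend on $t$, because $x(t+n)-x(1+n)\to0$ as $n\to\infty$
for each fixed $t$. That end is therefore a genuine extension, namely
\[
\hat\mu(\psi)(\dot z\otimes a)
=q\bigl(z\diag(\psi_1(a),\psi_2(a),\psi_3(a),\dots)\bigr).
\]
This formula respects direct sums. With $IB$ in place of $B$, it turns slow
homotopies into homotopies of extensions. By Lemma~\ref{slow} it defines a map
on $[[A,B]]$.
\end{proof}

\section{The case of a suspension}\label{susp}

We recall two standard facts; see \cite{CH}, \cite[\S25]{Bl} and \cite{GHT}.

First, homotopy classes of asymptotic homomorphisms with separable domains can be
composed, and composition is associative and compatible with tensor products.
Thus a class $\theta\in[[A',\K\otimes A]]$ induces maps
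\[
\theta^*:[[A,B]]\to[[A',B]],\qquad\theta^*:\Ext^{as}(A,B)\to\Ext^{as}(A',B).
\]
They are given by $\varphi\mapsto(\id_\K\otimes\varphi)\circ\theta$, followed in
the second case by $\iota$. The second map is well defined because a homotopy
$A\to\A Q(IB)$ can be composed with $\theta$ in the same way. These maps are
functorial in $\theta$, and the corner embedding $A\to\K\otimes A$ induces the
identity. In this notation both Bott maps are $(\beta\otimes\id_A)^*$.

Second, we have \emph{Bott periodicity}. There is a genuine $*$-homomorphism
$b:S\to M_2\otimes S^3\subset\K\otimes S^3$, representing a generator of
$K_1(S^3)$, such that both composites
\[
(\id_\K\otimes\beta\otimes\id_S)\circ b
\qquad\text{and}\qquad
(\id_\K\otimes b)\circ(\beta\otimes\id_S)
\]
are homotopic to corner embeddings. Consequently, on a suspension $A=SD$ both
Bott maps are bijective, with inverse $b_D^*$, where $b_D=b\otimes\id_D$.

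\begin{cor}\label{iso}
If $A=SD$, then $\tCH$ is an isomorphism of $\Ext^{as}(A,B)$ onto
$[[SA,B]]=E(D,B)$.
\end{cor}

\begin{proof}
Consider the maps
\[
\Ext^{as}(A,B)\xrightarrow{\ \tCH\ }[[SA,B]]\xrightarrow{\ \mu\ }
\Ext^{as}(S^2A,B)\xrightarrow{\ \tCH\ }[[S^3A,B]].
\]
By Theorem~\ref{main}, the first two compose to $\Bott_1$ for $A$, and the last
two to $\Bott_2$ for $SA$. Both composites are bijective. Hence $\mu$ is
bijective, and so is the first map.
\end{proof}

\begin{cor}\label{split}
If $A=SD$, then $i$ has an additive right inverse. Thus every asymptotic
extension of $A$ is homotopic to a genuine one, and
\[
\Ext(A,B)\cong\ker i\oplus\Ext^{as}(A,B).
\]
\end{cor}

\begin{proof}
Since $b_D$ is a genuine $*$-homomorphism, $b_D^*$ also acts on $\Ext$ and
commutes with $i$. By Proposition~\ref{genuine} and Theorem~\ref{main},
\[
i\circ(b_D^*\circ\hat\mu\circ\tCH)=b_D^*\circ\mu\circ\tCH
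=b_D^*\circ\Bott_1=\id.\qedhere
\]
\end{proof}

\begin{rmk}
For a suspension, surjectivity of $i$ shows that $\tCH$ is the only map on
$\Ext^{as}(A,B)$ with $\tCH\circ i=CH$. So Corollary~\ref{iso} does not depend on
how the extension of $CH$ is constructed. The two corollaries also show that
$CH$ is a split surjection, which is the result quoted from \cite{MT1} in
\cite{M}.
\end{rmk}

\begin{rmk}
The summand $\ker i$ is the group of phantom extensions of \cite{M}. It vanishes
by the later theorem of \cite{MT2} that $CH$ is injective for suspensions. We
neither use nor reprove that theorem.
\end{rmk}

\end{document}
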